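\documentclass{amsart}

\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\br}{\overline}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\RS}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathscr H}
\newcommand{\dimh}{\dim_{\mathscr H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\size}{size}

\begin{document}
\title[Dimension gap for packings by convex bodies]{On the dimension gap for the residual set of a packing by convex bodies}
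\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Packing, residual set, Hausdorff dimension, convex body, tiling, isoperimetric inequality, ellipsoid}
\subjclass[2020]{Primary 52C17, 28A78; Secondary 52C22, 52A20, 28A80.}

\begin{abstract}
The residual set of a packing is what remains of an open subset of $\R^n$ after disjoint convex bodies are taken out. For an arbitrary compact family of shapes, we prove that a linear isoperimetric inequality for finite packings is equivalent to a dimension gap: either the surface area of a packing is controlled by that of its container, or its residual set has Hausdorff dimension at least some fixed $s>n-1$. This answers both questions of Maio and Ntalampekos, in every dimension. It also shows that the homothetic copies of a convex body have a dimension gap unless the body is a centrally symmetric polytope, and that in the plane the gap fails exactly for the bodies that tile by translations. By a different method we show that compactness is not needed for ellipsoids: the residual set of any packing by ellipsoids, with no bound on their eccentricities, is empty or has dimension at least $n-1+1/21$.
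\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$. By a \textit{convex body} we mean a non-empty, bounded, open, convex subset of $\R^n$. A \textit{packing inside} an open set $\Omega\subset\R^n$ is a finite or countable collection $\PP=\{D_i\}$ of pairwise disjoint convex bodies contained in $\Omega$, and its \textit{residual set} is
\[
\RS=\Omega\setminus\bigcup_i D_i .
\]
A \textit{facet} of a convex body is an $(n-1)$-dimensional face of its closure. If the closures of two bodies of a packing meet in an $(n-1)$-dimensional set, we call the relative interior of that set a \textit{wall}.

Cubes can be packed so that $\RS$ has dimension $n-1$, and it is an old problem to understand which shapes force $\RS$ to be larger. Mergelyan and Wesler (see \cite{Wesler}) showed that smaller disks filling almost all of a disk have infinite total perimeter. Eggleston \cite{Eggleston} found the least dimension for packings of an equilateral triangle by inverted ones, and Hirst \cite{Hirst} showed that the Apollonian gasket has dimension greater than $1$. Larman obtained the lower bound $1.03$ for all disk packings of a square \cite{Larman:disks}, and then a bound exceeding $n-1$ for balls in a cube \cite{Larman:spheres}. Packings by bodies with bounded radii of curvature and a fixed orientation were studied in the thesis of Megeney \cite{Megeney}.

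Our starting point is the work of Maio and Ntalampekos \cite{MN}. They proved that if $n=2$ and each $\partial D_i$ has curvature at least $k/\mathrm{length}(\partial D_i)$, then $\dimh\RS\geq s(k)>1$. They also showed that strict convexity alone rules out $\sigma$-finite length but allows dimension $1$. They left two questions. Is the dimension greater than $1$ for packings by similar copies of one smooth convex curve, whose curvature may vanish \cite[Question 1.6]{MN}? Does their theorem hold in higher dimensions, and for which notion of curvature \cite[Question 1.7]{MN}? Since then, Novaga, Paolini, and Stepanov \cite{NPS} have extended the Mergelyan--Wesler theorem to very general sets that touch along sets of zero area. Their result gives infinite surface area, but no dimension beyond $n-1$.

We show that the dimension gap is governed by a property of \emph{finite} packings, which makes no reference to curvature. A non-empty collection $\F$ of convex bodies is a \textit{compact family} if it is invariant under translations and positive dilations, and the set $\{\br D: D\in\F,\ \diam D=1,\ 0\in\br D\}$ is compact in the Hausdorff metric. The similar copies of a given body form such a family, and so do its homothetic copies. We define the \textit{isoperimetric constant}
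\[
h(\F)=\inf\frac{\HH^{n-1}\bigl(\partial(\br{D_1}\cup\dots\cup\br{D_N})\bigr)}{\HH^{n-1}(\partial D_1)+\dots+\HH^{n-1}(\partial D_N)},
\]
where the infimum is over all non-empty finite packings by members of $\F$. Thus $h(\F)>0$ means that a definite share of the surface area always remains exposed.

\begin{theorem}\label{theorem:main}
For a compact family $\F$ of convex bodies in $\R^n$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $h(\F)>0$.
\item There are $s>n-1$ and $C>0$ such that every packing by members of $\F$ inside a bounded open set $\Omega$ satisfies
\[
\dimh\RS\geq s\qquad\text{or}\qquad \sum_i\HH^{n-1}(\partial D_i)\leq C\,\HH^{n-1}(\partial\Omega).
\]
\end{enumerate}
If these hold, then $s$ and $C$ can be chosen so that, in addition, the following are true for every packing by members of $\F$ inside any open set $\Omega$ and every open set $U\subset\Omega$ with $\dimh(\RS\cap U)<s$.
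\begin{enumerate}[\upshape(a)]
\item $\HH^{n-1}$-almost every point of $\RS\cap U$ lies on a wall.
\item If $B(x,7r)\subset U$, then $\HH^{n-1}(\RS\cap B(x,r))\leq Cr^{n-1}$, and $B(x,r)$ meets a body of diameter at least $r/C$.
\end{enumerate}
\end{theorem}

So when $h(\F)>0$ there is nothing between tilings of locally finite surface area and residual sets of dimension $s$. The packings by strictly convex curves in \cite[Theorem 1.4]{MN} show that compactness cannot simply be omitted. The next two corollaries answer the two questions of \cite{MN}.

\begin{corollary}\label{corollary:similar}
Let $K\subset\R^n$ be a convex body with $C^{1,1}$ boundary or, more generally, one whose facets do not cover $\HH^{n-1}$-almost all of $\partial K$. There is $s=s(K)>n-1$ such that for every packing by similar copies of $K$ inside an open set $\Omega$ we have $\dimh(\RS\cap U)\geq s$ whenever $U\subset\Omega$ is open and contains the closure of one of the bodies.
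\end{corollary}

Some condition on $U$ is needed, even when $U=\Omega$. If squares with rounded corners are placed in a row and $\Omega$ is the interior of the union of their closures, then $\RS$ consists of segments.

\begin{corollary}\label{corollary:curvature}
For each $k>0$ there is $s=s(n,k)>n-1$ with the following property. Suppose that each body $D$ of a packing has $C^2$ boundary and satisfies one of the following conditions.
\begin{enumerate}[\upshape(i)]
\item The Gauss curvature of $\partial D$ is at least $k/\HH^{n-1}(\partial D)$.
\item The mean curvature of $\partial D$ is at least $k/\diam D$, and $D$ contains a ball of radius $k\diam D$.
\end{enumerate}
Then $\dimh(\RS\cap U)\geq s$ for every open set $U$ that meets $\RS$.
\end{corollary}

For $n=2$, condition (i) gives the main theorem of \cite{MN}. Theorem \ref{theorem:main} also applies to polytopes. Let us say that a convex body $K$ \textit{has a dimension gap} if there is $s>n-1$ such that $\dimh\RS\geq s$ for every packing inside $\R^n$ by homothetic copies $\lambda K+x$ with $0<\lambda\leq1$. Minkowski proved that a convex body that tiles by translations is a centrally symmetric polytope with at most $2(2^n-1)$ facets; see \cite{McMullen}. We reach a similar conclusion from a much weaker hypothesis.

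\begin{theorem}\label{theorem:homothets}
Let $K\subset\R^n$ be a convex body.
\begin{enumerate}[\upshape(i)]
\item If $K$ has no dimension gap, then it is a centrally symmetric polytope with at most $2(3^n-1)$ facets.
\item If $n=2$, then $K$ has no dimension gap if and only if it is a parallelogram or a centrally symmetric hexagon, that is, if and only if it tiles the plane by translations.
\item The regular octahedron in $\R^3$ has no dimension gap, although it does not tile by translations.
\end{enumerate}
\end{theorem}

The proofs in \cite{Eggleston,Larman:disks,MN} add the bodies one at a time and follow the effect on slices by lines. That method relies on the inability of a new body to close up most of the slices that it meets, and bodies with large facets can do exactly this. We work instead with the density of surface area, introduced in Section \ref{section:preliminaries}. In Section \ref{section:proof_main} we show that a ball in which this density is large contains many smaller balls of the same kind. Uniformity comes from passing to limits of rescaled packings, in the spirit of Furstenberg's microsets \cite{Furstenberg}, so the constant $s$ is not explicit. The main difficulty is that surface area may hide between two nearly touching facets and disappear in the limit. We detect it by stacking copies of the thin layer between the facets. The applications are derived in Section \ref{section:applications}.

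The curvature bound of \cite{MN}, like compactness, forces the bodies to have bounded eccentricity. Our last theorem replaces it with an affine invariant condition that allows arbitrarily thin bodies. For $\Lambda\geq1$, a convex body $D$ is \textit{$\Lambda$-pinched} if $D=\{u<0\}$ for a function $u\colon\R^n\to\R$ that is $C^2$ near $\partial D$ and such that $u-Q$ and $\Lambda Q-u$ are convex for some positive definite quadratic form $Q$. The form may vary from body to body. The $1$-pinched bodies are the ellipsoids. A body with $C^2$ boundary and positive Gauss curvature is $\Lambda$-pinched for some $\Lambda$, as one sees from the square of its gauge, and then so are all its affine images.

\begin{theorem}\label{theorem:ellipsoids}
Let $\RS$ be the residual set of a packing by $\Lambda$-pinched bodies inside an open subset of $\R^n$, and let $\sigma=1/(21+5\log_2\Lambda)$. Then
\[
\HH^{n-1+\sigma}(\RS\cap U)>0
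\]
for every open set $U$ that meets $\RS$. Moreover, in every direction, almost every line $L$ that meets $\RS\cap U$ satisfies $\HH^\sigma(L\cap\RS\cap U)>0$. In particular, for arbitrary packings by ellipsoids, $\dimh(\RS\cap U)\geq n-1+1/21$.
\end{theorem}

Note that $1/21$ exceeds the constant $0.03$ that Larman obtained for round disks. The proof, in Section \ref{section:ellipsoids}, is independent of the other sections. The dependence on $\Lambda$ is optimal up to a factor of order $\log\log\Lambda$; see Remark \ref{remark:sharp}.

For $n\geq3$ we do not have a complete list of the bodies without a gap. The following two cases seem to be the natural next ones.

\begin{question}
Is every convex body in $\R^3$ without a dimension gap either a translative tile or an affine image of the regular octahedron?
\end{question}

\begin{question}
Is $h(\F)>0$ when $\F$ consists of all regular tetrahedra in $\R^3$?
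\end{question}

\bigskip

\section{Preliminaries on compact families of convex bodies}\label{section:preliminaries}

In this section and the next, $\F$ is a fixed compact family, and $C$ denotes positive constants that depend only on $\F$ and may change from line to line. Balls are open, and $\lambda B$ is the ball concentric with $B$ and $\lambda$ times as large. We write $|E|$ for Lebesgue measure and normalize $\HH^{n-1}$ to be surface area. The Hausdorff content $\HH^\sigma_\infty(E)$ is the infimum of $\sum_j(\diam U_j)^\sigma$ over countable open covers of $E$.

We denote by $\Per(E)$ the perimeter of a measurable set in the sense of De Giorgi. It does not change when $E$ is modified on a null set, it is countably subadditive, and $\Per(E\setminus F)\leq\Per(E)+\Per(F)$. For open sets $\Per(E)\leq\HH^{n-1}(\partial E)$, with equality for convex bodies. See \cite[Chapter 3]{AFP}. Recall also that the surface area of convex bodies is monotone under inclusion.

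By compactness there is $\kappa>0$ such that each $D\in\F$ contains a ball of radius $\kappa\diam D$. Shrinking $D$ towards a point of its closure, we see that
\begin{align}\label{eq:fat}
D\cap B(x,r)\ \text{contains a ball of radius $\kappa r$ whenever $x\in\br D$ and $0<r\leq\diam D$.}
\end{align}
We also have
\begin{align}\label{eq:area}
C^{-1}\HH^{n-1}(\partial D)\leq\frac{|D|}{\diam D}\leq C\,\HH^{n-1}(\partial D).
\end{align}

\subsection{Configurations and their limits}
A \textit{configuration} is a collection of pairwise disjoint, non-empty, open, convex sets, called \textit{cells}, each of which either belongs to $\F$ or is unbounded and satisfies \eqref{eq:fat}. Its residual set $\RS$ is the closed set of points of $\R^n$ that lie in no cell. A packing by members of $\F$ inside $\Omega$ is a configuration, and the two meanings of $\RS$ agree within $\Omega$. By \eqref{eq:fat}, a ball of radius $2r$ meets at most $C$ cells of diameter at least $r$.

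The \textit{density} of a configuration is the function $w\colon\R^n\to[0,\infty]$ given by
\[
w=\frac1{\diam D}\ \text{ on each cell } D,\qquad w=\infty\ \text{ on }\RS.
\]
By \eqref{eq:area}, the integral of $w$ over a bounded cell is comparable to its surface area. Treating separately the cells of diameter at most $r$ and the boundedly many others, we obtain for each ball $B$ of radius $r$
\begin{align}\label{eq:local_area}
\sum_D\HH^{n-1}(\partial D\cap B)\leq Cr^{n-1}+C\int_{2B}w.
\end{align}

Convex sets are said to converge if their closures converge in the sense of Kuratowski, that is, in the local Hausdorff sense. In that case each compact subset of the interior of the limit is eventually contained in the sets of the sequence. We say that configurations $\PP_k$ \textit{converge} to $\PP$ if their densities converge to that of $\PP$ almost everywhere, and the cells of $\PP$ are exactly the non-empty interiors of limits of sequences $D_k\in\PP_k$, defined for large $k$.

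\begin{lemma}\label{lemma:compactness}
Every sequence of configurations has a convergent subsequence.
\end{lemma}

\begin{proof}
For $a\in\mathbb Q^n$ let $D_k^a$ be the cell of $\PP_k$ containing $a$, or $\{a\}$ if there is none. By Blaschke's selection theorem and a diagonal argument, we may assume that for each $a$ the sets $D_k^a$ converge to a closed convex set $E^a$ and their diameters converge in $[0,\infty]$. By convexity the latter limit is $\diam E^a$. If it is positive and finite, then the interior of $E^a$ belongs to $\F$. If it is infinite, then the interior is unbounded and satisfies \eqref{eq:fat}. If the interiors of $E^a$ and $E^b$ meet, then $D_k^a=D_k^b$ for large $k$, so $E^a=E^b$. Hence the non-empty interiors form a configuration $\PP$. Any limit of cells with non-empty interior has a rational interior point $a$, and so equals $E^a$.

The densities $w_k$ converge to $w$ on each cell of $\PP$. Suppose that $z$ lies in the closure of no cell of $\PP$ and that $w_k(z)\not\to\infty$. Then for some $r>0$ and infinitely many $k$, the point $z$ lies in a cell of $\PP_k$ of diameter at least $r$. By \eqref{eq:fat}, infinitely many of these cells contain the same rational point $a$. Then $z\in E^a$ and $\diam E^a\geq r$, a contradiction. Since the boundaries of the cells are null sets, $w_k\to w$ almost everywhere.
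\end{proof}

\subsection{Walls}
The closures of two cells meet in a convex subset of a hyperplane. Up to an $\HH^{n-1}$-null set, this intersection is empty or a wall. A small ball centered on a wall is divided by the wall into two half-balls, one in each cell. Hence walls are pairwise disjoint and relatively open in $\RS$. It also follows that for a finite packing
\begin{align}\label{eq:exposed}
\HH^{n-1}\Bigl(\partial\bigcup_i\br{D_i}\Bigr)=\sum_i\HH^{n-1}(\partial D_i)-2\sum_{\text{walls }W}\HH^{n-1}(W)=\Per\Bigl(\bigcup_iD_i\Bigr),
\end{align}
because each of these is the area of the set of points that lie on exactly one $\partial D_i$.

\begin{lemma}\label{lemma:walls}
If $w$ is locally integrable in an open set $U$, then $\HH^{n-1}$-almost every point of $\RS\cap U$ lies on a wall.
\end{lemma}

\begin{proof}
Let $B$ be a ball with $\br{2B}\subset U$. Then $|\RS\cap B|=0$, and by \eqref{eq:local_area} the perimeters of the cells in $B$ have a finite sum. In other words, the cells form a Caccioppoli partition of $B$. According to \cite[Theorem 4.17]{AFP}, for such a partition $\HH^{n-1}$-almost every point of $B$ is a point of density $1$ of one of the sets or lies on the reduced boundaries of two of them. An open convex set contains all its points of density $1$. So $\HH^{n-1}$-almost every point of $\RS\cap B$ lies on the boundaries of two cells, and almost every such point lies on a wall.
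\end{proof}

\subsection{Saturated sets}
A measurable set $E$ is \textit{saturated} if each cell is contained in $E$ or disjoint from $E$. Balls can be replaced by saturated sets at a bounded cost.

\begin{lemma}\label{lemma:saturated}
For each ball $B=B(x,r)$ there is a saturated set $R(B)$ such that $\Per(R(B))\leq Cr^{n-1}$ and
\[
B\cap\{w\geq1/r\}\subset R(B)\subset3B\cap\{w\geq1/r\}.
\]
\end{lemma}

\begin{proof}
Call a cell small if its diameter is at most $r$, and large otherwise. For $t\in(r,2r)$ let $a(t)$ be the total surface area of the small cells that meet $\partial B(x,t)$. These cells lie in $3B$, so \eqref{eq:area} gives
\[
\int_r^{2r}a(t)\,dt\leq\sum_{D\subset3B}\HH^{n-1}(\partial D)\diam D\leq Cr^n.
\]
Choose $t$ with $a(t)\leq Cr^{n-1}$. To form $R(B)$, add to $B(x,t)$ the small cells that meet its boundary, and remove $D\cap B(x,t)$ for each large cell $D$. At most $C$ non-empty sets are removed. Each of them is a convex subset of $2B$, and so has perimeter at most $Cr^{n-1}$.
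\end{proof}

\bigskip

\section{Proof of main theorem}\label{section:proof_main}

Suppose that (ii) holds. Given a finite packing, let $\Omega$ be the interior of $\bigcup_i\br{D_i}$. Then $\dimh\RS\leq n-1$ and $\partial\Omega\subset\partial\bigcup_i\br{D_i}$. Hence $h(\F)\geq1/C$, which proves (i). For the rest of the section we assume that $h(\F)>0$.

\subsection{Main estimate}
We first observe that in any configuration
\begin{align}\label{eq:isoperimetric}
\int_Ew\leq C\Per(E)\quad\text{whenever $E$ is bounded and saturated and }\int_Ew<\infty.
\end{align}
Indeed, such a set is, up to a null set, a union of cells $D_1,D_2,\ldots\in\F$ of finite total surface area. By \eqref{eq:exposed},
\[
h(\F)\sum_{i\leq N}\HH^{n-1}(\partial D_i)\leq\Per\Bigl(\bigcup_{i\leq N}D_i\Bigr)\leq\Per(E)+\sum_{i>N}\HH^{n-1}(\partial D_i),
\]
and we let $N\to\infty$ and use \eqref{eq:area}.

\begin{lemma}\label{lemma:main_estimate}
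There is $M\geq|B(0,1)|$, depending only on $\F$, with the following property. Let $B$ be a ball of radius $r$ and let $\{B_j\}$ be a countable, possibly empty, family of balls with radii $r_j$. If the density $w$ of a configuration is integrable on $3B\setminus\bigcup_jB_j$, then
\[
\int_{B\setminus\bigcup_j3B_j}w\leq M\Bigl(r^{n-1}+\sum_jr_j^{n-1}\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. The set $E=R(B)\setminus\bigcup_jR(B_j)$ is saturated, lies in $3B$, and has perimeter at most $C(r^{n-1}+\sum_jr_j^{n-1})$. On $E\cap B_j$ we have $w<1/r_j$, so $\int_{E\cap B_j}w\leq Cr_j^{n-1}$. Therefore $\int_Ew<\infty$ and \eqref{eq:isoperimetric} applies. On the part of $B\setminus\bigcup_j3B_j$ outside $E$ we have $w<1/r$, and this part contributes at most $Cr^{n-1}$.
\end{proof}

For the empty family the lemma says that
\begin{align}\label{eq:jump}
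\int_Bw>Mr^{n-1}\quad\text{implies}\quad\int_{3B}w=\infty.
\end{align}

\begin{lemma}\label{lemma:slab}
Let $e$ be a unit vector. If the half-spaces $\{z\cdot e<0\}$ and $\{z\cdot e>1\}$ are cells of a configuration, then $\int_{B(0,R)}w=\infty$ for all large $R$.
\end{lemma}

\begin{proof}
The other cells lie in the slab $\{0<z\cdot e<1\}$, so by \eqref{eq:fat} their diameters are at most $1/\kappa$. Their translates by the integer multiples of $e$ form a new configuration, whose density $w'$ is at least $\kappa$ everywhere. By \eqref{eq:jump}, $w'$ is not integrable on a sufficiently large ball. Since $w'$ is periodic and equals $w$ on the slab, $w$ is not integrable on some bounded part of the slab.
\end{proof}

\subsection{Definition of good balls}
For $\rho\in(0,1]$ and a ball $B$ of radius $r$ we set
\[
F_\rho(B)=\frac1{r^{n-1}}\int_B\min\Bigl\{w,\frac1{\rho r}\Bigr\}.
\]
This quantity is unchanged if the ball and the configuration are translated and dilated together. It increases to $r^{1-n}\int_Bw$ as $\rho$ decreases to $0$. For fixed $\rho$ and $B$ it is continuous under convergence of configurations, by dominated convergence. We say that $B$ is \textit{$\rho$-good} if $F_\rho(B)>2M$. Such a ball meets $\RS$, since a ball contained in a cell satisfies $F_\rho(B)\leq|B(0,1)|\leq M$.

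The next lemma is the heart of the proof. In a ball that is not good, the very small cells are confined to good balls and to a set of small $(n-1)$-dimensional content.

\begin{lemma}\label{lemma:covering}
There is $\rho\in(0,1]$, depending only on $\F$, such that the following holds in every configuration. If $B$ is a ball of radius $r$ and $2B$ is not $\rho$-good, then there are finitely many balls $B_j$, with radii $r_j$, such that
\begin{enumerate}[\upshape(i)]
\item $\sum_jr_j^{n-1}\leq r^{n-1}/2$, and
\item almost every $z\in B\setminus\bigcup_jB_j$ with $w(z)>1/(\rho r)$ lies in a $\rho$-good ball of radius at most $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that for each $k$ the statement fails for $\rho=1/k$ and a configuration $\PP_k$ with density $w_k$. We may assume that $B=B(0,1)$ and that $\PP_k$ converges to a configuration $\PP$ with density $w$ and residual set $\RS$. For each fixed $\rho$ we have $F_\rho(2B)\leq2M$ in $\PP_k$ for large $k$, and hence in $\PP$. Thus $w$ is integrable on $2B$. The points of $\RS\cap\br B$ that lie on no wall form a compact set, which is $\HH^{n-1}$-null by Lemma \ref{lemma:walls}. Cover it by finitely many balls $B_j$ satisfying (i).

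For these balls (ii) fails in each $\PP_k$. So there is $z_k\in B\setminus\bigcup_jB_j$ with $w_k(z_k)>k$, lying on the boundary of no cell of $\PP_k$, such that
\begin{align}\label{eq:not_good}
z_k\text{ lies in no ball of radius at most $1$ that is $(1/k)$-good for }\PP_k.
\end{align}
Along a subsequence, $z_k\to z\in\br B\setminus\bigcup_jB_j$. The point $z$ is not in a cell of $\PP$, since $w_k(z_k)\to\infty$. Hence it lies on a wall between two cells $D,D'\in\PP$. Let $D_k,D_k'\in\PP_k$ converge to them.

Use orthonormal coordinates $(y,t)\in\R^{n-1}\times\R$ centered at $z$, in which $D$ and $D'$ agree near $z$ with $\{t<0\}$ and $\{t>0\}$. Over a fixed small ball $\{|y|<2a\}$ and for large $k$, the upper boundary of $D_k$ is the graph of a concave function $\varphi_k$, and the lower boundary of $D'_k$ is the graph of a convex function $\psi_k\geq\varphi_k$. Both functions tend to $0$ uniformly. By convexity, their Lipschitz constants on $\{|y|<a\}$ tend to $0$ as well. For large $k$ the point $z_k=(y_k,t_k)$ lies in neither $\br{D_k}$ nor $\br{D'_k}$, so $\varphi_k(y_k)<t_k<\psi_k(y_k)$. In particular $\ell_k=\psi_k(y_k)-\varphi_k(y_k)$ is positive, and it tends to $0$.

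Translate $\PP_k$ so that $(y_k,\varphi_k(y_k))$ moves to the origin, and dilate by $1/\ell_k$. The image of $z_k$ lies in $B(0,1)$, and the images of $D_k$ and $D'_k$ converge to $\{t<0\}$ and $\{t>1\}$. A subsequence of the rescaled configurations therefore converges to a configuration that has these half-spaces as cells. By Lemma \ref{lemma:slab}, some ball $B(0,R)$ with $R>1$ is $\rho$-good in the limit, for some $\rho>0$. By continuity and monotonicity, it is $(1/k)$-good for the rescaled $\PP_k$ when $k$ is large. Scaling back, we find a $(1/k)$-good ball of radius $R\ell_k\leq1$ that contains $z_k$. This contradicts \eqref{eq:not_good}.
\end{proof}

From now on $\rho$ is the constant of Lemma \ref{lemma:covering}, and \textit{good} means $\rho$-good. For $\delta>0$ let $G_\delta$ be the union of the good balls of radius at most $\delta$.

\begin{lemma}\label{lemma:integrable}
In every configuration, $w$ is integrable on each bounded measurable subset of $\R^n\setminus G_\delta$.
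\end{lemma}

\begin{proof}
Fix $T<\infty$ and set $\mu(E)=\int_{E\setminus G_\delta}\min\{w,T\}$. Let $A$ be the supremum of $\mu(B)/r^{n-1}$ over all balls $B$ of radius $r\leq\delta/2$. It is finite because $\mu(B)\leq T|B|$. Consider such a ball. If $2B$ is good, then $\mu(B)=0$. Otherwise Lemma \ref{lemma:covering} provides balls $B_j$, all smaller than $B$, with
\[
\mu(B)\leq\frac{|B|}{\rho r}+\sum_j\mu(B_j)\leq\Bigl(\frac{|B(0,1)|}{\rho}+\frac A2\Bigr)r^{n-1}.
\]
Hence $A\leq2|B(0,1)|/\rho$. This bound is independent of $T$, and we let $T\to\infty$.
\end{proof}

\subsection{Reproduction of good balls}

\begin{lemma}\label{lemma:reproduction}
There is $\eta\in(0,1/20]$, depending only on $\F$, such that the following holds in every configuration. If $B$ is a ball of radius $r$ with $F_\rho(B)\geq2M$, then there are finitely many good balls $B_j$ with radii $r_j\in[\eta r,r/20]$ such that the closed balls $\br{10B_j}$ are pairwise disjoint subsets of $10B$ and
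\[
\sum_jr_j^{n-1}\geq2r^{n-1}.
\]
\end{lemma}

\begin{proof}
We may assume that $B=B(0,1)$. We first find the balls without the lower bound on their radii. By \eqref{eq:jump} we have $\int_{3B}w=\infty$.

Let $0<\delta\leq1/20$. Apply the $5r$-covering theorem \cite[Theorem 2.1]{Mattila} to the balls $\br{10B'}$, where $B'$ is a good ball of radius at most $\delta$ that meets $9B$. We obtain countably many good balls $B_j$, with radii $r_j\leq\delta$, such that the balls $\br{10B_j}$ are disjoint subsets of $10B$ and the balls $60B_j$ cover $G_\delta\cap9B$. By Lemma \ref{lemma:integrable}, $w$ is integrable on $9B\setminus\bigcup_j60B_j$.

Suppose that $\sum_jr_j^{n-1}\leq2$ for every $\delta$. Lemma \ref{lemma:main_estimate}, applied to $3B$ and the balls $60B_j$, shows that the integral of $w$ over $3B\setminus\bigcup_j180B_j$ is at most $C$. Moreover, $|\bigcup_j180B_j|\leq C\delta$. Hence
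\[
\int_{3B}\min\{w,T\}\leq C+CT\delta
\]
for all $T$ and $\delta$. Letting $\delta\to0$ and then $T\to\infty$ gives a contradiction. So for some $\delta$ the sum exceeds $2$, and a finite subfamily is as required.

If no uniform $\eta$ existed, there would be configurations $\PP_k$ with $F_\rho(B)\geq2M$ for which the conclusion fails with $\eta=1/k$. A subsequential limit also satisfies $F_\rho(B)\geq2M$, so it has a finite family $\{B_j\}$ as above. Since goodness is defined by a strict inequality, the same balls are good for $\PP_k$ when $k$ is large. This is a contradiction as soon as $1/k<\min_jr_j$.
\end{proof}

We set $s=n-1+\log2/\log(1/\eta)$.

\begin{lemma}\label{lemma:dimension}
If $B$ is a good ball, then $\dimh(\RS\cap10B)\geq s$.
\end{lemma}

\begin{proof}
Assume that $B$ has radius $1$. Iterating Lemma \ref{lemma:reproduction} gives a tree of good balls $B_v$ with radii $r_v$. The nested balls $\br{10B_v}$ define a compact set $X\subset10B$. Each $B_v$ meets the closed set $\RS$, so $X\subset\RS$. The children $j$ of a vertex $v$ satisfy
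\[
\sum_jr_j^s\geq(\eta r_v)^{s-n+1}\cdot2r_v^{n-1}=r_v^s.
\]
Dividing mass among children in proportion to $r_j^s$, we obtain a probability measure $\mu$ on $X$ with $\mu(\br{10B_v})\leq r_v^s$. Given $t\in(0,1)$, take on each branch the first vertex with $r_v\leq t$. The corresponding balls $\br{10B_v}$ are disjoint, cover $X$, and have $r_v>\eta t$. A ball of radius $t$ meets at most $C$ of them, so it has measure at most $Ct^s$. The mass distribution principle gives $\dimh X\geq s$.
\end{proof}

\subsection{Completion of the proof}
Consider a packing by members of $\F$ inside $\Omega$ and an open set $U\subset\Omega$ with $\dimh(\RS\cap U)<s$. By Lemma \ref{lemma:dimension}, no good ball $B$ has $10B\subset U$. Hence each compact subset of $U$ misses $G_\delta$ for small $\delta$, and Lemma \ref{lemma:integrable} shows that $w$ is locally integrable in $U$.

Statement (a) now follows from Lemma \ref{lemma:walls}. If $B(x,7r)\subset U$, then \eqref{eq:jump} gives $\int_{B(x,2r)}w\leq M(2r)^{n-1}$. Together with (a) and \eqref{eq:local_area}, this proves the first half of (b). It also shows that $w\leq C/r$ somewhere in $B(x,r)$, which is the second half.

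It remains to prove (ii). Let $\Omega$ be bounded and non-empty, with $\HH^{n-1}(\partial\Omega)<\infty$, and suppose that the residual set in $\Omega$ has dimension less than $s$. Given $\delta>0$, cover $\partial\Omega$ by finitely many balls $B_j$ with radii $r_j<\delta$ and $\sum_jr_j^{n-1}\leq C\HH^{n-1}(\partial\Omega)$. The set $E=\Omega\setminus\bigcup_jR(B_j)$ is saturated, has perimeter at most $C\HH^{n-1}(\partial\Omega)$, and contains every body of diameter greater than $\delta$. The function $w$ is integrable on the compact set $\Omega\setminus\bigcup_jB_j$ and bounded on each $E\cap B_j$, so it is integrable on $E$. By \eqref{eq:area} and \eqref{eq:isoperimetric},
\[
\sum_{\diam D_i>\delta}\HH^{n-1}(\partial D_i)\leq C\int_Ew\leq C\,\HH^{n-1}(\partial\Omega).
\]
Letting $\delta\to0$ finishes the proof of Theorem \ref{theorem:main}.\qed

\bigskip

\section{Proof of Corollaries \ref{corollary:similar} and \ref{corollary:curvature} and of Theorem \ref{theorem:homothets}}\label{section:applications}

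\begin{proof}[Proof of Corollary \ref{corollary:similar}]
Let $\alpha$ be the proportion of the area of $\partial K$ that lies in no facet. If $\partial K$ is $C^{1,1}$, then its Gauss map is a Lipschitz map onto the sphere that sends the union of the facets to a countable set, so $\alpha>0$.

A wall lies in a facet of each of the two bodies adjacent to it. By \eqref{eq:exposed}, the family of similar copies of $K$ has isoperimetric constant at least $\alpha$. If $\br{D_i}\subset U$, then $\partial D_i\subset\RS\cap U$, and a part of $\partial D_i$ of positive area lies on no wall. So statement (a) of Theorem \ref{theorem:main} fails, and $\dimh(\RS\cap U)\geq s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:curvature}]
We first show that (i) implies (ii) with a different constant depending on $n$ and $k$. Let $A=\HH^{n-1}(\partial D)$, let $\nu$ be the Gauss map, and let $e$ be the direction of a diameter of $D$. By (i), the preimage under $\nu$ of a Borel set $\omega$ has area at most $(A/k)\HH^{n-1}(\omega)$. So there is $\varepsilon=\varepsilon(n,k)>0$ such that $|\nu\cdot e|\geq\varepsilon$ on at least half of $\partial D$. The projection of $D$ to $e^\perp$ then has area $\frac12\int_{\partial D}|\nu\cdot e|\geq\varepsilon A/4$. The length of the chords parallel to $e$ is a concave function on this projection with supremum $\diam D$, so
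\[
|D|\geq\frac{\varepsilon A}{4n}\diam D.
\]
On the other hand, the coarea formula for the distance to $\partial D$ gives $|D|\leq rA$, where $r$ is the inradius. Hence $r\geq\varepsilon\diam D/(4n)$. By the inequality of arithmetic and geometric means, the mean curvature is at least $(k/A)^{1/(n-1)}$, and this is at least $c(n,k)/\diam D$.

Let $\F$ consist of the convex bodies that are Hausdorff limits of bodies satisfying (ii) with a fixed constant. It is a compact family, by Blaschke's theorem and the bound on the inradius. We claim that no member has a facet. Otherwise, near an interior point of the facet, the boundaries of the approximating bodies would be graphs of concave $C^2$ functions $\varphi_j$ tending uniformly to $0$ on a ball of $\R^{n-1}$. Then $\nabla\varphi_j\to0$ locally uniformly. If $H_j$ is the mean curvature and $\zeta\geq0$ is a non-zero test function on the ball, then
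\[
(n-1)\int H_j\zeta=\int\frac{\nabla\varphi_j\cdot\nabla\zeta}{\sqrt{1+|\nabla\varphi_j|^2}}\to0,
\]
contrary to the lower bound on $H_j$.

Thus packings by members of $\F$ have no walls, and $h(\F)=1$. A ball $B\subset U\cap\Omega$ centered at a point of $\RS$ is either contained in $\RS$ or meets some $\partial D_i$. In both cases $\HH^{n-1}(\RS\cap B)>0$, so statement (a) of Theorem \ref{theorem:main} fails in $B$.
\end{proof}

For the next proof we use a standard fact about sparse graphs. Suppose that in a finite graph every set of $N$ vertices spans at most $\gamma N$ edges. Then for positive weights $x_i$ on the vertices,
\begin{align}\label{eq:graph}
\sum_{\text{edges }ij}\min\{x_i,x_j\}=\int_0^\infty\#\{\text{edges }ij:x_i>t,\ x_j>t\}\,dt\leq\gamma\sum_ix_i.
\end{align}
We apply this to the \textit{wall graph} of a finite packing, in which two bodies are joined if they share a wall. When $n=2$ this graph is planar, as one sees by joining a point of each body to the midpoints of its walls. In that case Euler's formula allows $\gamma=3$.

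\begin{proof}[Proof of Theorem \ref{theorem:homothets}]
Suppose that $K$ has no dimension gap, and let $\F=\{\lambda K+x:\lambda>0,\ x\in\R^n\}$. A packing inside $\R^n$ by bodies of bounded diameter violates statement (b) of Theorem \ref{theorem:main} for large $r$. Therefore $h(\F)=0$. After scaling, we obtain a sequence of finite packings $\{\lambda_iK+x_i\}$ with $\sum_i\lambda_i^{n-1}=1$ whose exposed area \eqref{eq:exposed} tends to $0$. As in the proof of Corollary \ref{corollary:similar}, the facets of $K$ must cover almost all of $\partial K$.

For a unit vector $u$ let $a(u)\geq0$ be the area of the face of $K$ with outer normal $u$. In each of our packings, the faces with outer normal $u$ have total area $a(u)$. Let $c(u)=c(-u)$ be the total area of the walls orthogonal to $u$. Each such wall lies in one facet with outer normal $u$ and in one with outer normal $-u$. Hence $a(u)-c(u)$ is non-negative and at most the exposed area. Along the sequence,
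\begin{align}\label{eq:matched}
c(u)\to a(u),\qquad\text{and so}\qquad a(u)=a(-u).
\end{align}
Thus the surface area measure $\sum_ua(u)\delta_u$ of $K$ is even. A convex body is determined up to translation by its surface area measure \cite[Theorem 8.1.1]{Schneider}, so $K$ is centrally symmetric. We may assume that $K=-K$.

Suppose that $\lambda K+x$ touches a homothetic copy that is at least as large. Shrinking the latter towards a point of contact, we find inside it a translate of $\lambda K$ that lies in $3\lambda K+x$. By comparing volumes, the smallest body in any finite packing has at most $3^n-1$ neighbors. Hence \eqref{eq:graph} holds for the wall graph with $\gamma=3^n-1$, and with $\gamma=3$ if $n=2$.

Let $\pm u_1,\dots,\pm u_m$ be distinct pairs of facet normals of $K$. A wall orthogonal to $u_l$ between the bodies $i$ and $j$ has area at most $a(u_l)\min\{\lambda_i,\lambda_j\}^{n-1}$. Therefore
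\[
\sum_{l=1}^m\frac{c(u_l)}{a(u_l)}\leq\sum_{\text{edges }ij}\min\{\lambda_i^{n-1},\lambda_j^{n-1}\}\leq\gamma,
\]
and \eqref{eq:matched} gives $m\leq\gamma$. So $K$ has at most $2\gamma$ facets. Their union is closed and has full area, so it is all of $\partial K$, and $K$ is a polytope. This proves (i). For $n=2$ we have shown that $K$ is a centrally symmetric polygon with at most six sides. Conversely, such a polygon tiles the plane by translations, with a residual set of dimension $1$. This proves (ii).

For (iii), start from the classical tiling of $\R^3$ by translates of a regular octahedron $K$ and by regular tetrahedra whose faces are parallel to those of $K$. Each tetrahedron is the union of four tetrahedra of half the size and of the octahedron spanned by the midpoints of its edges, which is homothetic to $K$. Repeat this subdivision indefinitely and keep all the octahedra. The residual set consists of their boundaries and of countably many Sierpi\'nski tetrahedra. For every $j$, each of the latter is covered by $4^j$ sets of diameter $O(2^{-j})$. Hence the residual set has dimension $2$. The octahedron does not tile by translations, because its facets are not centrally symmetric \cite{McMullen}.
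\end{proof}

\begin{remark}
The same argument settles the case of regular $m$-gons with arbitrary rotations. If their side lengths are $\lambda_i$, then by \eqref{eq:graph} the exposed length is at least $(m-2\gamma)\sum_i\lambda_i$. For $m\geq7$ we take $\gamma=3$. Two regular pentagons that share a wall are negative homothets of one another, so for $m=5$ the wall graph is bipartite as well as planar, and we may take $\gamma=2$. Thus packings of the plane by regular $m$-gons of bounded size have residual dimension bounded away from $1$ exactly when $m\notin\{3,4,6\}$.
\end{remark}

\bigskip

\section{Proof of Theorem \ref{theorem:ellipsoids}}\label{section:ellipsoids}

A non-empty section of a $\Lambda$-pinched body by a plane is $\Lambda$-pinched, so the main work is in $\R^2$. As in \cite{Eggleston,Larman:disks,MN} we slice by vertical lines, but we construct measures on the slices instead of estimating covers. The guiding principle is familiar from Newhouse's notion of thickness \cite[Chapter 4]{PalisTakens}: a Cantor set is large if the pieces left next to a gap are not much shorter than the gap. To apply it to thin bodies, we take a body into account at the moment when its curvature becomes visible on the horizontal scale under consideration.

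\subsection{Curvature of pinched bodies}
Let $D\subset\R^2$ be a convex body and $\proj D$ its projection to the $x$-axis. We write
\[
D=\{(x,y):x\in\proj D,\ f_D(x)<y<g_D(x)\},
\]
and we set $t_D=g_D-f_D$ and $d_D(x)=\dist(x,\R\setminus\proj D)$. If $I$ is an open interval whose concentric triple $3I$ lies in $\proj D$, then the concavity of $t_D$ gives
\begin{align}\label{eq:harnack}
\max_{\br I}t_D\leq2\min_{\br I}t_D.
\end{align}

\begin{lemma}\label{lemma:pinched}
Let $D\subset\R^2$ be $\Lambda$-pinched and let $\phi$ be either $f_D''$ or $-g_D''$. Then
\begin{enumerate}[\upshape(i)]
\item $\phi\geq t_D/(8\Lambda^4d_D^2)$ on $\proj D$, and
\item $\max_{\br I}\phi\leq8\Lambda^5\min_{\br I}\phi$ whenever $3I\subset\proj D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are invariant under affine maps that take vertical lines to vertical lines. We may therefore assume that $\phi=-g_D''$, that $\min u=-1/2$, and that $Q(z)=|z|^2/2$. Then $u$ is $C^1$ and
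\begin{align}\label{eq:taylor}
\tfrac12|v|^2\leq u(z+v)-u(z)-\nabla u(z)\cdot v\leq\tfrac\Lambda2|v|^2
\end{align}
for all $z$ and $v$. Minimizing the resulting bounds for $u(z+v)$ over $v$ gives $2u+1\leq|\nabla u|^2\leq\Lambda(2u+1)$. Thus $|\nabla u|^2\leq\Lambda$ on $\br D$ and $|\nabla u|\geq1$ on $\partial D$.

Let $z=(x,g_D(x))$ and $t=t_D(x)$. Taking $v=(0,-t)$ in \eqref{eq:taylor}, we get $t/2\leq u_y(z)\leq\Lambda t/2$. Differentiating $u(x,g_D(x))=0$ twice gives $\phi=\nabla^2u(\xi,\xi)/u_y$, where $\xi=(1,g_D')$ has length $|\nabla u|/u_y$. Hence
\[
\frac{8}{\Lambda^3t^3}\leq\frac{|\nabla u|^2}{u_y^3}\leq\phi(x)\leq\frac{\Lambda|\nabla u|^2}{u_y^3}\leq\frac{8\Lambda^2}{t^3}.
\]
Together with \eqref{eq:harnack} this proves (ii). At the midpoint of the vertical chord through $z$ we have $u\leq-t^2/8$, so the disk of radius $t^2/(8\sqrt\Lambda)$ about that point lies in $D$. Therefore $t^4\leq64\Lambda d_D(x)^2$, and the lower bound for $\phi$ gives (i).
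\end{proof}

\subsection{Bridges}\label{section:bridges}
In this subsection we consider a packing by $\Lambda$-pinched bodies inside a round disk. We assume that its residual set has area zero and that only finitely many bodies have diameter above any given positive number.

For an open interval $I$, let $\A(I)$ be the finite set of bodies $D$ with $3I\subset\proj D$. If $J\subset I$, then $\A(I)\subset\A(J)$. Two bodies have the same vertical order on every vertical line that meets both, so $\A(I)$ is linearly ordered. A \textit{bridge} $\beta$ \textit{over} $I$ consists of $I$ and two consecutive members $D,D'$ of $\A(I)$, with $D$ below $D'$. Its \textit{fiber} at $x\in\br I$ is the interval $\beta(x)=[g_D(x),f_{D'}(x)]$, and we denote the length of the fiber by $b_\beta(x)$.

The function $b=b_\beta$ is non-negative and has $b''>0$. Let $x_0$ be its minimum point on $\br I$, and define
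\[
\size(\beta)=b(x_0)+|b'(x_0)||I|+\tfrac12|I|^2\min_{\br I}b''.
\]
Note that $b'(x_0)(x-x_0)\geq0$ on $\br I$. Taylor's formula and Lemma \ref{lemma:pinched} (ii) give
\begin{align}\label{eq:size}
\frac{(x-x_0)^2}{|I|^2}\size(\beta)\leq b_\beta(x)\leq8\Lambda^5\size(\beta),\qquad x\in\br I.
\end{align}

By repeated halving towards $x_0$, we divide each component of $I\setminus\{x_0\}$, up to countably many points, into open intervals $J$ with $|J|=\dist(J,x_0)$. We call them the \textit{Whitney intervals} of $\beta$ and set $q(J)=|J|/|I|\leq1/2$. By \eqref{eq:size},
\begin{align}\label{eq:whitney}
b_\beta\geq q(J)^2\size(\beta)\quad\text{on }J.
\end{align}
The numbers $q(J)$ are $a2^{-i}$ and $(1-a)2^{-i}$, $i\geq1$, for some $a\in[0,1]$. Hence
\begin{align}\label{eq:moment}
\sum_Jq(J)^{0.9}\leq\frac{2^{0.1}}{2^{0.9}-1}<2^{0.31}.
\end{align}

\begin{lemma}\label{lemma:splitting}
Let $\tau=1/(130\Lambda^5)$. To each bridge $\beta$ over $I$ one can assign countably many bridges $\gamma$ over intervals $I_\gamma$, called its children, and weights $p_\gamma\in(0,1/2]$, so that the following hold.
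\begin{enumerate}[\upshape(i)]
\item Each $I_\gamma$ lies in a Whitney interval $J$ of $\beta$, and $\size(\gamma)\geq\tau q(J)^4p_\gamma\size(\beta)$.
\item For almost every $x\in I$ there are finitely many children with $x\in I_\gamma$. Their fibers at $x$ are pairwise disjoint subsets of $\beta(x)$, and their weights add up to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a Whitney interval $J$ and set $q=q(J)$ and $H=q^2\size(\beta)$. We describe a recursive step. Its input is a bridge $\beta'$ over an interval $I'$, an interval $J'\subset I'$ with $|J'|\geq q|I'|$, and a weight $\theta\in(1/2,1]$ that remains to be distributed, such that
\begin{align}\label{eq:invariant}
b_{\beta'}\geq\theta H\quad\text{on }J'.
\end{align}
By \eqref{eq:whitney} we can start with $\beta'=\beta$, $J'=J$, and $\theta=1$.

Call a member $D$ of $\A(J')$ \textit{new} if it lies strictly between the two bodies of $\beta'$. Such a body is not in $\A(I')$, so $\proj D$ has an endpoint in $3I'$. Hence $d_D\leq2|I'|\leq2|J'|/q$ on $\br{J'}$. If $T_D$ is the maximum of $t_D$ on $\br{J'}$, then \eqref{eq:harnack} and Lemma \ref{lemma:pinched} (i) give
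\begin{align}\label{eq:visible}
\min\{f_D'',-g_D''\}\geq\frac{q^2T_D}{64\Lambda^4|J'|^2}\quad\text{on }\br{J'}.
\end{align}
The new bodies divide $\beta'$ into bridges $\gamma_0,\dots,\gamma_l$ over $J'$, where $l\geq0$. Define
\[
E_j=\max_{\br{J'}}b_{\gamma_j}+\sum_DT_D,
\]
where the sum is over those of the two bodies of $\gamma_j$ that are new. By \eqref{eq:size} and \eqref{eq:visible},
\[
E_j\leq(8\Lambda^5+128\Lambda^4q^{-2})\size(\gamma_j)\leq\tau^{-1}q^{-2}\size(\gamma_j).
\]
So (i) holds for $\gamma_j$ with any weight not exceeding $E_j/H$. Also, $\sum_jE_j\geq\theta H$ by \eqref{eq:invariant}. There are two cases.

\smallskip
\noindent
\textbf{Case 1.} $\sum_j\min\{E_j/H,1/2\}\geq\theta$. We declare all $\gamma_j$ to be children, give them positive weights $p_{\gamma_j}\leq\min\{E_j/H,1/2\}$ with sum $\theta$, and stop.

\smallskip
\noindent
\textbf{Case 2.} $\sum_j\min\{E_j/H,1/2\}<\theta$. Since $\sum_jE_j\geq\theta H$ and $\theta\leq1$, there is exactly one index $i$ with $E_i>H/2$. We declare each $\gamma_j$ with $j\neq i$ to be a child of weight $E_j/H$. The remaining weight $\theta'=\theta-\sum_{j\neq i}E_j/H$ exceeds $1/2$. Every new body is one of the two bodies of some $\gamma_j$ with $j\neq i$, so on $J'$ we have
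\[
b_{\gamma_i}\geq b_{\beta'}-\sum_{j\neq i}E_j\geq\theta'H.
\]
We repeat the step with the bridge $\gamma_i$, the weight $\theta'$, and each of the two open halves of $J'$. This is allowed because $q\leq1/2$.

\smallskip
Statement (ii) holds at each $x$ for which Case 1 is eventually reached. Suppose instead that Case 2 occurs for an infinite sequence of nested intervals $J'$ containing $x$. The fibers $\beta'(x)$ are then nested and have length at least $H/2$. Each body whose projection contains $x$ eventually belongs to $\A(J')$, and from then on it misses these fibers. So the residual set contains a vertical segment over $x$. Since the residual set has area zero, this happens only for a null set of $x$.
\end{proof}

\subsection{Measures on almost every line}

\begin{lemma}\label{lemma:lines}
Let $\{D_i\}$ be any packing in $\R^2$ by $\Lambda$-pinched bodies. Let $I$ be an open interval with $3I\subset\proj D_1\cap\proj D_2$, where $D_1$ lies below $D_2$. Then for almost every $x\in I$ the set
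\[
K_x=\Bigl\{y\in[g_{D_1}(x),f_{D_2}(x)]:(x,y)\notin\bigcup_iD_i\Bigr\}
\]
satisfies $\HH^\sigma_\infty(K_x)>0$.
\end{lemma}

\begin{proof}
For $N\geq2$ define $K_x^N$ in the same way, using only the bodies $D_i$ with $i\leq N$. The content of these compact sets is an upper semicontinuous function of $x$, and it decreases to $\HH^\sigma_\infty(K_x)$ as $N\to\infty$. It therefore suffices to show that for each $\varepsilon\in(0,1/2)$ there is $c>0$, independent of $N$, with
\begin{align}\label{eq:goal}
|\{x\in I:\HH^\sigma_\infty(K_x^N)\geq c\}|\geq(1-2\varepsilon)|I|.
\end{align}
In the rest of the proof, $c_0,c_1,c_2$ are positive constants independent of $N$ and $x$.

Enclose the bodies $D_i$, $i\leq N$, in a round disk, and fill the rest of that disk up to a null set with disjoint round disks, using Vitali's theorem. The resulting packing is as in Section \ref{section:bridges}. Let $\beta_0$ be the bridge over $I$ whose lower body is $D_1$. Its fibers lie between $D_1$ and $D_2$, and
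\[
\size(\beta_0)\geq c_0\coloneqq\tfrac12|I|^2\min_{\br I}(-g_{D_1}'').
\]

Choose $x\in I$ uniformly at random. Then choose bridges $\beta_1,\beta_2,\dots$ successively, taking $\beta_k$ among the children $\gamma$ of $\beta_{k-1}$ with $x\in I_\gamma$, with probabilities $p_\gamma$. By Lemma \ref{lemma:splitting} this is almost surely possible. Let $m_k=p_{\beta_1}\cdots p_{\beta_k}\leq2^{-k}$, and let $q_k=q(J)$, where $J$ is the Whitney interval of $\beta_{k-1}$ that contains $I_{\beta_k}$.

The weights do not depend on $x$. Hence, conditionally on $\beta_0,\dots,\beta_k$, the point $x$ is uniformly distributed in the interval of $\beta_k$, and it falls in a Whitney interval $J$ of $\beta_k$ with probability $q(J)$. By \eqref{eq:moment}, the sequence $2^{-0.31k}(q_1\cdots q_k)^{-0.1}$ is a non-negative supermartingale starting at $1$. By the maximal inequality, the event
\[
G=\{q_1\cdots q_k\geq\varepsilon^{10}2^{-3.1k}\text{ for all }k\}
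\]
has probability at least $1-\varepsilon$. On $G$, by \eqref{eq:whitney} and Lemma \ref{lemma:splitting} (i), for every $k$ we have
\begin{align}\label{eq:length}
b_{\beta_k}(x)\geq q_{k+1}^2\size(\beta_k)\geq c_0\tau^k(q_1\cdots q_{k+1})^4m_k\geq c_1m_k2^{-k(1/\sigma-1)}.
\end{align}
Here we used that $12.4+\log_2(1/\tau)\leq20+5\log_2\Lambda=1/\sigma-1$.

Let $Y$ be the lowest point of $\bigcap_k\beta_k(x)$. The intervals $I_{\beta_k}$ shrink to $x$, so each body whose projection contains $x$ eventually lies in $\A(I_{\beta_k})$. Thus $Y\in K_x^N$. For fixed $x$, let $\nu_x(A)$ be the probability, given $x$, that $G$ occurs and $Y\in A$. This is a measure on $K_x^N$. By Markov's inequality, its total mass is at least $1/2$ for a set of $x$ of measure at least $(1-2\varepsilon)|I|$.

Fix $x$, and let $A$ be an interval with $\nu_x(A)=4\delta>0$. Stop each sequence $\beta_0,\beta_1,\dots$ at the first $k$ with $m_k\leq\delta$, and note that then $2^{-k}>\delta/2$. The stopped bridges have pairwise disjoint fibers at $x$, and each is reached with probability equal to its value of $m_k$. Consider those that occur in some sequence for which $G$ holds and $Y\in A$. Their probabilities add up to at least $4\delta$. Their fibers all meet $A$, and at most two of these fibers are not contained in $A$. The others have total probability at least $2\delta$, and summing \eqref{eq:length} over them gives
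\[
|A|\geq c_1\cdot2\delta\cdot(\delta/2)^{1/\sigma-1}.
\]
Thus $\nu_x(A)\leq c_2|A|^\sigma$ for all intervals $A$. It follows that $\HH^\sigma_\infty(K_x^N)\geq\nu_x(\R)/c_2$, which proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:ellipsoids}]
We may assume that $U\subset\Omega$. Fix a direction $e$, and foliate $\R^n$ by parallel planes that contain this direction. Given two bodies of the packing, apply Lemma \ref{lemma:lines} in each plane that meets both, covering the common part of the two projections by countably many admissible intervals $I$. By Fubini's theorem, on almost every line parallel to $e$ that meets both bodies, the points between them that lie in no body form a set of positive $\HH^\sigma_\infty$-content. The exceptional set of lines is measurable, since this content is upper semicontinuous. As there are countably many pairs of bodies, almost every line $L$ parallel to $e$ has this property for all pairs at once.

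Suppose that such a line contains a point $z\in\RS\cap U$, and take a segment of $L\cap U$ centered at $z$. If one of its halves lies in $\RS$, then certainly $\HH^\sigma(L\cap\RS\cap U)>0$. Otherwise each half meets a body, and the two bodies are distinct by convexity. The part of $L$ between them lies in $U$, so again $\HH^\sigma(L\cap\RS\cap U)>0$. This proves the statement about lines.

Finally, if $\RS\cap U\neq\emptyset$, then this set contains a ball or a non-empty relatively open piece of some $\partial D_i$. So for a suitable direction $e$, the lines parallel to $e$ that meet $\RS\cap U$ have positive measure. By \cite[Theorem 7.7]{Mattila}, a set of zero $\HH^{n-1+\sigma}$-measure meets almost every line parallel to $e$ in a set of zero $\HH^\sigma$-measure. Hence $\HH^{n-1+\sigma}(\RS\cap U)>0$.
\end{proof}

\begin{remark}\label{remark:sharp}
For fixed $n$ and large $\Lambda$, the exponent $\sigma$ cannot exceed a constant multiple of $\log\log\Lambda/\log\Lambda$. Let $\varphi$ be a convex $C^2$ function that vanishes on $(-\infty,0]$, with $\varphi(1)=1$ and $\varphi''\leq3$. For $\epsilon=2^{-m}$ set
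\[
u(z)=|z|^2-n+n\sum_{i=1}^n\varphi\Bigl(\frac{|z_i|-1+\epsilon}{\epsilon}\Bigr).
\]
The body $D=\{u<0\}$ is $\Lambda$-pinched with $\Lambda=2n\epsilon^{-2}$, and it lies between the cubes $(-1+\epsilon,1-\epsilon)^n$ and $(-1,1)^n$. Following the construction in \cite[Section 5]{MN}, decompose the complement of $D$ in the larger cube into maximal dyadic cubes, and repeat the construction in each of them. These cubes have sides at most $\epsilon$, and at most $C(n)2^{j(n-1)}$ of them have side $2^{-j}$. For $t\in(0,1)$, the sum of the $(n-1+t)$-th powers of their sides is therefore at most $C'(n)\epsilon^t/t$. For large $m$ this is less than $1$ when $t=2\log_2m/m$. The residual set then has dimension at most $n-1+t$.
\end{remark}

\begin{thebibliography}{McM80}

\bibitem[AFP00]{AFP}
L. Ambrosio, N. Fusco, and D. Pallara, \textit{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

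\bibitem[Egg53]{Eggleston}
H. G. Eggleston, \textit{On closest packing by equilateral triangles}, Proc. Cambridge Philos. Soc. \textbf{49} (1953), 26--30.

\bibitem[Fur08]{Furstenberg}
H. Furstenberg, \textit{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 405--422.

\bibitem[Hir67]{Hirst}
K. E. Hirst, \textit{The Apollonian packing of circles}, J. London Math. Soc. \textbf{42} (1967), 281--291.

\bibitem[Lar67]{Larman:disks}
D. G. Larman, \textit{On the Besicovitch dimension of the residual set of arbitrarily packed disks in the plane}, J. London Math. Soc. \textbf{42} (1967), 292--302.

\bibitem[Lar68]{Larman:spheres}
D. G. Larman, \textit{On packings of unequal spheres in $R_n$}, Canad. J. Math. \textbf{20} (1968), 967--969.

\bibitem[MN20]{MN}
S. Maio and D. Ntalampekos, \textit{On the Hausdorff dimension of the residual set of a packing by smooth curves}, arXiv:2010.15000.

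\bibitem[Mat95]{Mattila}
P. Mattila, \textit{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[McM80]{McMullen}
P. McMullen, \textit{Convex bodies which tile space by translation}, Mathematika \textbf{27} (1980), 113--121.

\bibitem[Meg]{Megeney}
A. C. V. Megeney, \textit{The Besicovitch--Hausdorff dimension of the residual set of packings of convex bodies in $\R^n$}, Ph.D. thesis, University College London.

\bibitem[NPS24]{NPS}
M. Novaga, E. Paolini, and E. Stepanov, \textit{On the total surface area of potato packings}, arXiv:2412.10905.

\bibitem[PT93]{PalisTakens}
J. Palis and F. Takens, \textit{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge University Press, 1993.

\bibitem[Sch14]{Schneider}
R. Schneider, \textit{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

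\bibitem[Wes60]{Wesler}
O. Wesler, \textit{An infinite packing theorem for spheres}, Proc. Amer. Math. Soc. \textbf{11} (1960), 324--326.

\end{thebibliography}
\end{document}
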